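\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}

\title{Thresholds and local cohomology of jacobian rings}
\author{Claude}
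\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca conjectured that the coincidence and stability thresholds of a hypersurface of degree $d$ in $\PP^r$ with isolated singularities add up to at least $(r+1)(d-2)$. We show that this fails for every $r\ge 3$, by an amount that can grow linearly with $d$. We also determine, up to translation, all Hilbert functions of the $0$-th local cohomology of the jacobian rings of such hypersurfaces: for $r\ge3$ the only constraint is the symmetry imposed by self-duality.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two numerical functions attached to a projective hypersurface with isolated singularities: the Hilbert function of its jacobian ring, and that of the $0$-th local cohomology of this ring. Both are tightly constrained for plane curves. We show that they behave very differently in all higher dimensions.

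Let $S=\CC[X_0,\dots,X_r]$, with irrelevant ideal $\mm$. Let $f\in S$ be a form of degree $d$ defining a singular hypersurface $X\subset\PP^r$ with isolated singularities. Write $J(f)$ for the ideal generated by the partial derivatives of $f$, and $R(f)=S/J(f)$ for the \emph{jacobian ring}. Set
\[
\sigma=(r+1)(d-2),\qquad \sum_k\gamma_kt^k=\Bigl(\frac{1-t^{d-1}}{1-t}\Bigr)^{r+1}.
\]
Thus $\gamma_k$ is the Hilbert function of the jacobian ring of a nonsingular hypersurface of degree $d$. The number $\mu_k=\dim R(f)_k$ equals $\gamma_k$ for small $k$, and equals the total Tjurina number $\tau$ of $X$ for large $k$. Dimca and Sticlaru \cite{DSt} measure these two ranges by the \emph{coincidence threshold} and the \emph{stability threshold}:
\begin{align*}
\ct(X)&=\max\{q:\ \mu_k=\gamma_k \text{ for all } k\le q\},\\
\st(X)&=\min\{q:\ \mu_k=\tau \text{ for all } k\ge q\}.
\end{align*}
The following was proposed by Dimca \cite[\S4]{D13}, and is the first of the two conjectures of Dimca and Popescu \cite[\S3]{DP}.

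\begin{conjecture}
Every hypersurface $X$ with isolated singularities satisfies
\[
\ct(X)+\st(X)\ge\sigma .
\]
\end{conjecture}

The inequality is known when $J(f)$ is saturated and when $X$ is nodal \cite{D13}, when the singular scheme of $X$ is a complete intersection \cite{DP}, and for all plane curves \cite{D17}. As far as we know it has remained open for $r\ge3$. We will see in Example \ref{Ex:quintic} that the quintic surface
\[
x^5+xy^4+x^2z^3+uz^4=0
\]
has $\ct=5$, $\st=6$ and $\sigma=12$. Moreover, the conjecture cannot be repaired by subtracting a constant:

\begin{customtheorem}{\ref{T:thresholds}}
For all $r\ge3$ and $s\ge2$ there is a hypersurface $X\subset\PP^r$ of degree $d=30s$, with exactly one singular point, such that
\[
\ct(X)+\st(X)=\sigma-\frac{d}{15}+3 .
\]
\end{customtheorem}

Since both thresholds are nonnegative, a deficit linear in $d$ has the largest possible order for fixed $r$.

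Our second result concerns the finite length module
\[
N(f)=H^0_\mm(R(f))=J(f)^{\sat}/J(f).
\]
It is self-dual, with $N(f)_k$ dual to $N(f)_{\sigma-k}$; see van Straten--Warmt \cite{vSW}, Dimca--Saito \cite{DSa} and Sernesi \cite{Se}. For plane curves $N(f)$ has a Lefschetz element, so its Hilbert function is unimodal \cite[Theorem 4.1]{DP}. Unimodality had been conjectured in all dimensions in \cite{D13}, but Conca found a surface in $\PP^3$ for which it fails (see \cite[Remark 1.5]{St} and \cite[\S4]{DP}). This leaves the question of which Hilbert functions do occur. Up to translation, the answer is that all symmetric ones do.

\begin{customtheorem}{\ref{T:all}}
Let $r\ge3$ and let $c_0,\dots,c_\ell$ be nonnegative integers with $c_i=c_{\ell-i}$. For every sufficiently large $d$ such that $\sigma\equiv\ell\pmod 2$, there is a hypersurface $V(f)\subset\PP^r$ of degree $d$, with exactly one singular point, such that $\mm N(f)=0$ and
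\[
\sum_k\dim N(f)_k\,t^k=t^{(\sigma-\ell)/2}\sum_{i=0}^{\ell}c_it^i .
\]
\end{customtheorem}

For a nonzero sequence the parity condition is forced by self-duality. In particular the Hilbert function of $N(f)$ can have any number of peaks and of internal zeros, in any prescribed relative positions.

Both proofs treat $J(f)$ as an almost complete intersection of dimension one. Duality turns the conjecture into a statement about the singular scheme in low degrees. We then simplify $J(f)$ by repeatedly removing a common factor from two of its generators. The resulting ideals are in general not jacobian, but their local cohomology is $N(f)$ up to a shift.

The paper is organized as follows. In \S\ref{S:duality} we recall the numerical form of duality. In \S\ref{S:links} we describe the removal of common factors, and in \S\ref{S:counter} we prove Theorem \ref{T:thresholds}. In \S\ref{S:points} we build almost complete intersections with prescribed local cohomology from linked sets of points in the plane. In \S\ref{S:jacobian} we convert them into jacobian ideals and prove Theorem \ref{T:all}.

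%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Duality and the two thresholds}\label{S:duality}

We write $H_M(t)$ for the Hilbert series of a graded module $M$. For a homogeneous ideal $J\subset S$ we put $N(J)=H^0_\mm(S/J)=J^{\sat}/J$. With $f$ as in the Introduction, let
\[
\bar\mu_k=\dim (S/J(f)^{\sat})_k,\qquad n_k=\dim N(f)_k=\mu_k-\bar\mu_k .
\]
The next formula is due to Dimca \cite{D13}; see also \cite[Corollary 3]{DSa}. We include the short proof.

\begin{prop}\label{P:duality}
For all $k\in\mathbb Z$ we have $\mu_{\sigma-k}-\tau=\gamma_k-\bar\mu_k$.
\end{prop}

\begin{proof}
In general coordinates the partial derivatives $f_1,\dots,f_r$ form a regular sequence. The ring $B=S/(f_1,\dots,f_r)$ is Gorenstein of dimension one, with canonical module $B(\sigma-d+1)$. Put $R=R(f)$. Multiplication by $f_0$ gives an exact sequence
\[
0\to \mathrm{Hom}_B(R,B)(1-d)\to B(1-d)\to B\to R\to0 .
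\]
By graded local duality \cite[Theorem 3.6.19]{BH}, the degree $j$ part of the first term is dual to $H^1_\mm(R)_{\sigma-j}$, which has dimension $\tau-\bar\mu_{\sigma-j}$. Hence $\mu_j=\gamma_j+\tau-\bar\mu_{\sigma-j}$. Now take $j=\sigma-k$ and use $\gamma_{\sigma-k}=\gamma_k$.
\end{proof}

\begin{corollary}\label{C:st}
We have $n_k=n_{\sigma-k}$ for all $k$, and
\[
\sigma-\st(X)=\max\{q:\ \bar\mu_k=\gamma_k\text{ for all }k\le q\}.
\]
\end{corollary}

\begin{proof}
The proposition gives $n_k=\gamma_k+\tau-\bar\mu_k-\bar\mu_{\sigma-k}$. It also shows that $\mu_{\sigma-k}=\tau$ if and only if $\bar\mu_k=\gamma_k$.
\end{proof}

So the conjecture says that $\bar\mu_k$ departs from $\gamma_k$ no later than $\mu_k$ does. By the next corollary it is enough to disprove it for surfaces.

\begin{corollary}\label{C:suspension}
Let $w$ be a new variable. Replacing $f$ by $f+w^d$ changes neither the number of singular points, nor $\ct$, nor $\sigma-\st$.
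\end{corollary}

\begin{proof}
We have $R(f+w^d)=R(f)\otimes\CC[w]/(w^{d-1})$. Since $w$ is nilpotent in this ring, the singular set is unchanged and $N(f+w^d)=N(f)\otimes\CC[w]/(w^{d-1})$. The generating series of $\mu_k-\gamma_k$ and of $\bar\mu_k-\gamma_k$ are therefore multiplied by $1+t+\dots+t^{d-2}$. This preserves their orders of vanishing at $t=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Removing common factors}\label{S:links}

Recall that $r$ forms of positive degree in $S$ form a regular sequence exactly when they have finitely many common zeros in $\PP^r$. The quotient of $S$ by such a sequence has depth one. The following lemma is a version of the basic double linkage of Lazarsfeld and Rao \cite{LR}.

\begin{lemma}\label{L:link}
Let $\mathbf g=(g_1,\dots,g_{r-1})$ and $h$ be forms such that $\mathbf g,h$ is a regular sequence, and let $c=\deg h$. Given forms $a,b$, put
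\[
J=(\mathbf g,ha,hb),\qquad J'=(\mathbf g,a,b).
\]
Then $N(J)\cong N(J')(-c)$ and
\[
H_{S/J^{\sat}}=H_{S/(\mathbf g,h)}+t^cH_{S/(J')^{\sat}} .
\]
\end{lemma}

\begin{proof}
Since $h$ is a nonzerodivisor modulo $\mathbf g$, the sequence
\[
0\to (S/J')(-c)\xrightarrow{\ h\ }S/J\to S/(\mathbf g,h)\to0
\]
is exact. The last module has positive depth, so applying $H^0_\mm$ gives the isomorphism. The formula follows by subtracting Hilbert series.
\end{proof}

We say that $J'$ is obtained from $J$ by \emph{removing} $h$, and we write $J\red J'$ for any finite sequence of such steps. In the rest of the paper one of the variables is called $u$, and $o$ denotes the point at which all the other variables vanish. Each time we remove a factor $h$, the only common zero of $\mathbf g,h$ will be $o$.

\begin{example}\label{Ex:quintic}\rm
Let $f=x^5+xy^4+x^2z^3+uz^4$ and $q=3x^2+4uz$. Then $f_z=z^2q$ and $f_u=z^4$, and $o$ is the only singular point. Note that $x^4\in(q,z^2)$. Removing $z^2$, then $y^3$, then $z$, we get
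\[
J(f)\red(y^4,xy^3,q,z^2)\red(y,x,uz,z^2)\red\mm .
\]
So $N(f)=\CC(-6)$. The three regular sequences used have degrees $(4,4,2)$, $(2,2,3)$ and $(1,1,1)$, whence
\begin{align*}
(1-t)H_{S/J(f)^{\sat}}&=(1+t+t^2+t^3)^2(1+t)+t^2(1+t)^2(1+t+t^2)+t^5\\
&=1+3t+6t^2+10t^3+11t^4+9t^5+4t^6+t^7 .
\end{align*}
This gives the following table.
\[
\begin{array}{|c|cccccccc|}
\hline
k&0&1&2&3&4&5&6&7\\ \hline
\gamma_k&1&4&10&20&31&40&44&40\\
\bar\mu_k&1&4&10&20&31&40&44&45\\
\mu_k&1&4&10&20&31&40&45&45\\ \hline
\end{array}
\]
Moreover $\mu_k=45$ for all $k\ge 7$. Hence $\ct+\st=5+6<12=\sigma$. By Corollary \ref{C:suspension}, the conjecture fails for quintics in every $\PP^r$ with $r\ge3$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Counterexamples with a linear deficit}\label{S:counter}

\begin{theorem}\label{T:thresholds}
For all $r\ge3$ and $s\ge2$ there is a hypersurface $X\subset\PP^r$ of degree $d=30s$, with exactly one singular point, such that
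\[
\ct(X)=40s-2,\qquad \sigma-\st(X)=42s-5 .
\]
In particular $\ct(X)+\st(X)=\sigma-d/15+3$.
\end{theorem}

\begin{proof}
By Corollary \ref{C:suspension} we may take $r=3$. Put $m=5s$, $a=2s+1$, and
\[
f=x^{6m}+y^{6m}+x^{2m}z^{4m}+uz^{6m-1}+y^{3s}u^{2s+1}z^{5m-1}.
\]
The partial derivatives are
\begin{align*}
f_x&=2m\,x^{2m-1}(3x^{4m}+z^{4m}), & f_z&=z^{4m-1}\psi,\\
f_y&=6m\,y^{6m-1}+3s\,y^{3s-1}u^{2s+1}z^{5m-1}, & f_u&=z^{5m-1}\phi,
\end{align*}
where
\begin{gather*}
\phi=z^m+a\,y^{3s}u^{2s},\qquad \psi=4m\,x^{2m}+z^{m-1}\eta,\\
\eta=(6m-1)uz^m+(5m-1)y^{3s}u^{2s+1}.
\end{gather*}
Modulo $\phi$ we have $\eta\equiv\kappa uz^m$, where $\kappa=6m-1-(5m-1)/a$ is a positive rational number. Therefore
\begin{equation}\label{E:curve}
(\phi,\psi)=\bigl(z^m+a\,y^{3s}u^{2s},\ 4m\,x^{2m}+\kappa uz^{2m-1}\bigr).
\end{equation}

\medskip
\emph{The singular locus.} On the plane $z=0$ the partial derivatives vanish exactly at $o$. Suppose that they vanish at a point with $z=1$. By (\ref{E:curve}),
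\[
a\,y^{3s}u^{2s}=-1,\qquad 4m\,x^{2m}=-\kappa u,
\]
so $x,y,u\ne0$. From $f_x=0$ we get $3x^{4m}=-1$, hence $|u|=4m/(\kappa\sqrt3)$. From $yf_y=0$ we get $y^{30s}=u/(10a)$, while the first equation above gives $y^{30s}=a^{-10}u^{-20s}$. Thus $a^9u^{20s+1}=10$. This is impossible, because odd powers of $|u|$ are irrational. So $o$ is the only singular point.

\medskip
\emph{Two reductions.} Removing $z^{4m-1}$ from $f_z,f_u$ gives $(f_x,f_y,\psi,z^m\phi)$. Modulo $\psi$ we have $f_x\equiv z^mG$, where
\[
G=2m\,x^{2m-1}\Bigl(3z^{m-2}\bigl(\tfrac{\eta}{4m}\bigr)^2+z^{3m}\Bigr),\qquad \deg G=5m-1 .
\]
The only common zero of $f_y,\psi,z$ is $o$, so we can also remove $z^m$. We obtain
\[
J(f)\red K:=(\phi,\psi,G,f_y),\qquad N(f)\cong N(K)(1-5m).
\]
Since $K\supset J(f)$, the ideal $K$ has no zero other than $o$.

\medskip
\emph{The saturation of $K$.} By (\ref{E:curve}), the ring $C=S/(\phi,\psi)$ is a free $\CC[y,u]$-module with basis $x^iz^j$, where $i<2m$ and $j<m$. So $A=C/(u-1)$ has as a basis the monomials $x^iz^jy^l$ with $i<2m$ and $j<m$, which we call \emph{standard}. Setting $u=1$ identifies $C_k$ with the span of the standard monomials of degree at most $k$. Write $\sim$ for equality up to a nonzero constant. In $A$ we have
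\[
z^m\sim y^{3s},\qquad x^{2m}\sim z^{2m-1},
\]
so every monomial is a nonzero multiple of a standard one.

Let $\omega=x^{2m-1}z^{3m-2}\in A$. The ideal $\omega A$ contains
\[
x\omega\sim z^{5m-3}\sim y^{12s}z^{m-3}\qquad\text{and}\qquad z^{5m}\sim y^{15s}.
\]
Hence it contains $f_y$, and $A/\omega A$ is supported at $o$. Also
\[
G=2m\,\omega\Bigl(3\bigl(\tfrac{\kappa}{4m}\bigr)^2+z^2\Bigr)\quad\text{in }A,
\]
and the last factor is a unit at $o$. It follows that a form belongs to $K^{\sat}$ if and only if its image in $A$ belongs to $\omega A$.

The ideal $\omega A$ is spanned by the products of $\omega$ with standard monomials. If such a monomial does not involve $x$, the standard form of the product is divisible by $x^{2m-1}y^{6s}z^{m-2}$ or by $x^{2m-1}y^{9s}$. These have degrees $21s-3$ and $19s-1$. If the monomial involves $x$, the standard form of the product is divisible by $y^{12s}z^{m-3}$ or by $y^{15s}$. These have degrees $17s-3$ and $15s$. So the standard monomials of degree at most $17s-3$ in $\omega A$ are the multiples of $y^{15s}=y^{3m}$, together with the single monomial $y^{12s}z^{m-3}$. Therefore
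\begin{equation}\label{E:Ksat}
(1-t)^4H_{S/K^{\sat}}\equiv(1-t^m)(1-t^{2m})(1-t^{3m})-t^{17s-3}\pmod{t^{17s-2}} .
\end{equation}
Moreover $K$ agrees with $(\phi,\psi)$ in degrees less than $5m-1$, and $15s<17s-3$. So $N(K)$ begins in degree $3m$, and $N(f)$ begins in degree $8m-1=40s-1$.

\medskip
\emph{The thresholds.} By Lemma \ref{L:link} and (\ref{E:Ksat}), modulo $t^{42s-3}$ we have
\begin{align*}
(1-t)^4H_{S/J(f)^{\sat}}\equiv{}&(1-t^{6m-1})^2(1-t^{4m-1})\\
&+t^{4m-1}(1-t^{6m-1})(1-t^{2m})(1-t^m)\\
&+t^{5m-1}(1-t^m)(1-t^{2m})(1-t^{3m})-t^{42s-4}.
\end{align*}
Note that $9m-1>42s-3$. Modulo $t^{9m-1}$ the three products are, respectively,
\begin{gather*}
1-t^{4m-1}-2t^{6m-1},\\
t^{4m-1}-t^{5m-1}-t^{6m-1}+t^{7m-1},\\
t^{5m-1}-t^{6m-1}-t^{7m-1}.
\end{gather*}
Their sum is $1-4t^{6m-1}\equiv(1-t^{d-1})^4$. Hence $\bar\mu_k=\gamma_k$ for $k\le42s-5$, while $\bar\mu_{42s-4}=\gamma_{42s-4}-1$. Corollary \ref{C:st} gives $\sigma-\st(X)=42s-5$.

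For $k\le42s-5$ we now have $\mu_k-\gamma_k=n_k$. This is first nonzero at $k=40s-1$, which lies in that range because $s\ge2$. So $\ct(X)=40s-2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Local cohomology from linked sets of points}\label{S:points}

Let $P,Q\in\CC[x,y,z]$ be forms generating the ideal of a finite set $W\subset\PP^2$ disjoint from the line $z=0$. Put $B=\CC[x,y,z]/(P,Q)$. Given a partition $W=Z_0\sqcup Z_1$, let $I_0,I_1\subset B$ be the ideals of $Z_0,Z_1$, and let $\bar I_0,\bar I_1$ be their images in the artinian ring $B/zB$.

\begin{prop}\label{P:points}
Assume that
\begin{equation}\label{E:tangent}
I_1\subset I_0+z^2B .
\end{equation}
Let $g\in\CC[x,y,z]$ be a form of degree $e\ge1$ such that $g=0$ on $Z_0$ and $g=z^e$ on $Z_1$. Let
\[
J=(P,\ Q,\ g+uz^{e-1},\ z^e)\subset\CC[x,y,z,u].
\]
Then $N(J)\cong(\bar I_0/\bar I_1)(1-e)$, with $z$ and $u$ acting as zero.
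\end{prop}

\begin{proof}
Embed $B$ in $B'=B/I_0\times B/I_1$ and let $\epsilon=(0,1)\in B'$. Then $g=\epsilon z^e$, and $\epsilon$ acts as the identity on $I_0$ and as zero on $I_1$. The image of $J$ in $B[u]$ is $z^{e-1}\mathfrak a$, where
\[
\mathfrak a=zB[u]+(u+\epsilon z)B[u]\subset B'[u].
\]
The sequence $z,u$ is regular on both $B[u]$ and $B'[u]$. Hence
\[
N(J)\cong H^1_\mm(\mathfrak a)(1-e)\cong H^0_\mm(B'[u]/\mathfrak a)(1-e).
\]
Now $\mathfrak c=I_0\oplus I_1$ is an ideal of $B'$, and $B'/\mathfrak c=D\oplus D\epsilon$ with $D=B/\mathfrak c$. So we have an exact sequence
\[
0\to\frac{\mathfrak c[u]}{\mathfrak a\cap\mathfrak c[u]}\to\frac{B'[u]}{\mathfrak a}\to E\to0,
\qquad E=\frac{D[u]\oplus D[u]\epsilon}{zD[u]+(u+\epsilon z)D[u]} .
\]
It suffices to prove the following:
\begin{itemize}
\item[(a)] $u$ is a nonzerodivisor on $E$;
\item[(b)] $\mathfrak c[u]/(\mathfrak a\cap\mathfrak c[u])\cong\bar I_0/\bar I_1$.
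\end{itemize}

\medskip
\emph{Proof of} (a). First, every element of $D$ killed by $z$ lies in $zD$. Indeed, if $b\in B$ and $zb\in\mathfrak c$, then by (\ref{E:tangent}) we have $z(b-zb')\in I_0$ for some $b'\in B$, and so $b-zb'\in I_0$.

Now suppose that $u(\alpha+\beta\epsilon)=az+b(u+\epsilon z)$ with $\alpha,\beta,a,b\in D[u]$. Write $a=a_0+ua'$ and $b=b_0+ub'$ with $a_0,b_0\in D$. Setting $u=0$ gives $a_0z=b_0z=0$. Dividing by $u$ then gives
\[
\alpha+\beta\epsilon=b_0+a'z+b'(u+\epsilon z).
\]
Since $b_0\in zD$, this element is zero in $E$.

\medskip
\emph{Proof of} (b). Let $\pi:\mathfrak c[u]\to\bar I_0/\bar I_1$ send $\xi$ to the class of $\epsilon\xi|_{u=0}\in I_0$. This is a surjective homomorphism of $\CC[x,y,z,u]$-modules. We show that its kernel is $\mathfrak a\cap\mathfrak c[u]$.

Let $\xi\in\mathfrak a\cap\mathfrak c[u]$. Then $\xi|_{u=0}=a_0z+b_0z\epsilon$ with $a_0,b_0\in B$. This vanishes in $D\oplus D\epsilon$, so $a_0z,b_0z\in\mathfrak c$. Write $(a_0+b_0)z=i_0+i_1$ with $i_0\in I_0$ and $i_1\in I_1$. Then $\epsilon\xi|_{u=0}=i_0\equiv-i_1$ modulo $zB$, so $\pi(\xi)=0$.

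Conversely, $\ker\pi\subset u\,\mathfrak c[u]+I_1+zB$, and clearly $zB\subset\mathfrak a$. For $\xi\in\mathfrak c[u]$ we have $u\xi=(u+\epsilon z)\xi-z(\epsilon\xi)\in\mathfrak a$. Finally let $i_1\in I_1$, and use (\ref{E:tangent}) to write $i_1=i_0+z^2b$. Multiplying by $1-\epsilon$ gives $i_1=(z^2-\epsilon z^2)b$. This lies in $\mathfrak a$ because $\epsilon z^2=z(u+\epsilon z)-uz$.
\end{proof}

To satisfy (\ref{E:tangent}) we use Hartshorne's lifting of monomial ideals to subsets of a grid \cite{Ha}. We choose the coordinates of the grid so that the terms of first order in $z$ vanish.

\begin{prop}\label{P:grid}
Let $c_0,\dots,c_\ell$ be nonnegative integers with $c_i=c_{\ell-i}$, and let $\delta\in\{0,1\}$ have the parity of $\ell$. There exist $P,Q,Z_0,Z_1$ as above, satisfying (\ref{E:tangent}), such that:
\begin{itemize}
\item[(i)] $P\equiv x^p$ and $Q\equiv y^q$ modulo $z^2$, where $p=q+\delta$ and $q\ge2$;
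\item[(ii)] $\bar I_0/\bar I_1$ is killed by $x$ and $y$, and its Hilbert function is a translate of $(c_0,\dots,c_\ell)$.
\end{itemize}
\end{prop}

\begin{proof}
Form a list $k_1,\dots,k_n$ containing $c_i$ copies of $i-\lfloor\ell/2\rfloor$ for each $i>\ell/2$. If $\ell$ is even, include also $\lfloor c_{\ell/2}/2\rfloor$ copies of $0$. Consider words in the steps $\sE=(1,0)$ and $\sS=(0,-1)$, and put
\[
\mathsf w=\sE^2\sS^2\prod_{j=1}^n\bigl(\sS^2\,\sE^{k_j+3}\,\sS^{k_j+3}\,\sE^2\bigr).
\]
Let $\mathsf c=\sE$ if $\ell$ is odd, let $\mathsf c=\sS\sE$ if $\ell$ is even and $c_{\ell/2}$ is odd, and let $\mathsf c$ be empty otherwise. Let $\mathsf w'$ be $\mathsf w$ read backwards. The word $\mathsf w\,\mathsf c\,\mathsf w'$ describes a lattice path from $(0,q)$ to $(p,0)$, for some $p,q$ with $p=q+\delta$ and $q\ge2$.

We call \emph{blocks} the displayed powers of $\sE$ and $\sS$ in $\mathsf w$, their mirror images in $\mathsf w'$, and the single letters of $\mathsf c$. Label the unit cells of the rectangle $[0,p]\times[0,q]$ by their lower left corners $(i,j)$, and call $i+j$ the \emph{degree} of the cell. Each column corresponds to a step $\sE$, and each row to a step $\sS$.

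Attach distinct numbers $a_0,\dots,a_{p-1}$ to the columns so that their sum over each block is zero. This is possible because at most one block of columns has length one. Attach numbers $b_0,\dots,b_{q-1}$ to the rows in the same way. Define
\begin{align*}
F_{ij}&=\prod_{i'<i}(x-a_{i'}z)\prod_{j'<j}(y-b_{j'}z),\\
F^*_{ij}&=\prod_{i'<i}(x-a_{p-1-i'}z)\prod_{j'<j}(y-b_{q-1-j'}z).
\end{align*}
The division of the columns and of the rows into blocks is symmetric. So, whenever $(i,j)$ is an endpoint of a block on the path, or on the path rotated by a half turn, we have
\begin{equation}\label{E:firstorder}
F_{ij}\equiv x^iy^j\equiv F^*_{ij}\pmod{z^2}.
\end{equation}
Put $P=F_{p0}$ and $Q=F_{0q}$. Then (i) holds, and $W$ is the grid $\{(a_i:b_j:1)\}$.

For a Young diagram $\lambda$ in the rectangle, let $Z(\lambda)=\{(a_i:b_j:1):(i,j)\in\lambda\}$. Its ideal $I(\lambda)\subset B$ is generated by the $F_{ij}$ with $(i,j)\notin\lambda$. Indeed, these forms vanish on $Z(\lambda)$, and modulo $z$ they generate a monomial ideal of colength $|\lambda|$, which must be the image of $I(\lambda)$. Since $z$ is a nonzerodivisor modulo $I(\lambda)$, Nakayama's lemma gives the claim. In the same way, the ideal $I'(\lambda)$ of $W\setminus Z(\lambda)$ is generated by the $F^*_{ij}$ with $(i,j)\notin\lambda^\vee$. Here $\lambda^\vee$ is the complement of $\lambda$ in the rectangle, rotated by a half turn.

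Let $\nu$ be the diagram below our path. Then $\nu^\vee=\nu$, unless $\mathsf c=\sS\sE$, in which case $\nu^\vee$ is $\nu$ together with the central cell. The minimal cells outside $\nu^\vee$ lie outside $\nu$ and satisfy (\ref{E:firstorder}). Hence
\[
I'(\nu)\subset I(\nu)+z^2B .
\]
For each $j$, mark the cell of $\nu$ whose upper right corner is the point where the blocks $\sE^{k_j+3}$ and $\sS^{k_j+3}$ of $\mathsf w$ meet. It has degree $q-1+k_j$. Deleting the marked cells from $\nu$ leaves a Young diagram $\lambda$. Take $Z_0=Z(\lambda)$ and $Z_1=W\setminus Z_0$. Then $I_0\supset I(\nu)$ and $I_1\subset I'(\nu)$, so (\ref{E:tangent}) holds.

The module $\bar I_0/\bar I_1$ has as a basis the monomials $x^iy^j$ with $(i,j)\in\lambda^\vee\setminus\lambda$. These cells are the marked ones, their rotated images, of degrees $q-1+\delta-k_j$, and, when $\mathsf c=\sS\sE$, the central cell, of degree $q-1$. So there are $c_i$ of them in degree $q-1+i-\lfloor\ell/2\rfloor$, and no others. No two lie in the same row or column, so $x$ and $y$ act as zero.
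\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Passing to jacobian ideals}\label{S:jacobian}

For a form $G$ of degree $e\ge2$ not involving $u$, we write
\[
\widetilde G=G+uz^{e-1}.
\]
We call a form \emph{nonsingular} if its partial derivatives vanish simultaneously only at the origin. The first two lemmas reduce certain jacobian ideals to ideals of the shape met in Proposition \ref{P:points}. Integrals denote antiderivatives that vanish when the variable of integration is zero.

\begin{lemma}\label{L:basic}
Let $F\in\CC[x_1,\dots,x_n]$ be nonsingular of degree $d$, and let $G\in\CC[x_1,\dots,x_n,z]$ be a form of degree $e$, with $d\ge2e$. Put
\[
f=F+\int z^{d-e-1}\widetilde G\,dz .
\]
Then $o$ is the only singular point of $V(f)\subset\PP^{n+1}$, and
\[
J(f)\red(F_{x_1},\dots,F_{x_n},\widetilde G,z^e).
\]
\end{lemma}

\begin{proof}
We have $(d-1)f_u=z^{d-1}$, $f_z=z^{d-e-1}\widetilde G$, and $f_{x_i}\equiv F_{x_i}$ modulo $z^{d-e}$. This gives the first assertion. For the second, remove $z^{d-e-1}$ and use $d-e\ge e$.
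\end{proof}

The second lemma involves one more variable $v$. Write $d=2k+\delta$ with $\delta\in\{0,1\}$, and put
\begin{equation}\label{E:Phi}
\rho=(v-x_1)^\delta,\qquad \Phi=\int v^{2k-1}\rho\,dv .
\end{equation}

\begin{lemma}\label{L:one}
Let $F\in\CC[x_1,\dots,x_n]$ be a form of degree $d$ such that $F+\Phi$ is nonsingular in $x_1,\dots,x_n,v$. Let $G\in\CC[x_1,\dots,x_n,v,z]$ be a form of degree $e$, with $d\ge4e$. Put
\[
f=F+\Phi+\frac1k\,z^kv^k\rho+\int z^{d-e-1}\widetilde G\,dz .
\]
Then $o$ is the only singular point of $V(f)\subset\PP^{n+2}$ and, up to a linear change of the variable $u$,
\[
J(f)\red\bigl((F+\Phi)_{x_1},\dots,(F+\Phi)_{x_n},\ v\rho,\ \widetilde G,\ z^e\bigr).
\]
\end{lemma}

\begin{proof}
The first assertion follows as before. Put $e'=d-k$, so that $e'\ge k\ge2e$. Let $\mathbf f=(f_{x_1},\dots,f_{x_n})$ and $G'=v^k\rho+z^{e'-e}\widetilde G$. Then $f_z=z^{k-1}G'$, and removing $z^{k-1}$ gives $(\mathbf f,f_v,G',z^{e'})$.

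Modulo $z^{e'}$ we have
\[
f_v\equiv v^{2k-1}\rho+z^{e'-1}v^{k-1}\Lambda,
\]
where $\Lambda=0$ if $\delta=0$, and $\Lambda=\rho+v/k$ if $\delta=1$. Therefore
\[
f_v-v^{k-1}G'\equiv-z^{e'-e}v^{k-1}\bigl(\widetilde G-\Lambda z^{e-1}\bigr)\pmod{z^{e'}} .
\]
At a common zero of $\mathbf f,G',z$, all partial derivatives of $F+\Phi$ vanish. So we can remove $z^{e'-e}$. Reducing the generators modulo $z^e$, we obtain
\[
\bigl((F+\Phi)_{x_1},\dots,(F+\Phi)_{x_n},\ v^k\rho,\ v^{k-1}(\widetilde G-\Lambda z^{e-1}),\ z^e\bigr).
\]
The nonsingularity of $F+\Phi$ also allows us to remove $v^{k-1}$. Finally, replace $u$ by $u+\Lambda$.
\end{proof}

The third lemma will raise the dimension by two without affecting the local cohomology.

\begin{lemma}\label{L:two}
Let $\mathbf g$ be a sequence of $n$ forms in $x_1,\dots,x_n$ whose only common zero is the origin. Let $G\in\CC[x_1,\dots,x_n,z]$ be a form of degree $e$, and let $d>4e$. For new variables $w,w'$ put $\Psi=w^d+w(w')^{d-1}$. Then
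\[
\bigl(\mathbf g,\ \Psi_w,\ \Psi_{w'},\ w^{2e}+z^e\widetilde G,\ z^{2e}\bigr)\red\bigl(\mathbf g,\ w,\ w',\ \widetilde G,\ z^e\bigr).
\]
\end{lemma}

\begin{proof}
The ideal generated by the last two forms on the left contains $w^{4e}$, hence $w^{d-1}$. So $\Psi_w,\Psi_{w'}$ can be replaced by $(w')^{d-1}$ and $w(w')^{d-2}$. Removing $(w')^{d-2}$ gives $(\mathbf g,w',w,z^e\widetilde G,z^{2e})$. Now remove $z^e$.
\end{proof}

It remains to obtain $P$ and $Q$ from the partial derivatives of a binary form. Fix the data given by Proposition \ref{P:grid}, and put $e=p+q$ and $L=e^2$. By Lagrange interpolation on the grid $W$, there is a form $g_0$ of degree $e-2$ equal to $0$ on $Z_0$ and to $z^{e-2}$ on $Z_1$. Put
\[
g=z^2g_0+y^{e-q}Q-zx^{e-1-p}P .
\]
Then $g$ is as in Proposition \ref{P:points}, and $g\equiv y^e-zx^{e-1}$ modulo $z^2$. Consider the ring
\[
\OO=\CC[x,y,z,u]/(\widetilde g,z^e).
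\]
We have $y^e\in z\OO$, so $y^L=0$ in $\OO$. Moreover $\widetilde g,z^e,h$ is a regular sequence for every nonconstant form $h\in\CC[x,y]$ with $h(1,0)\ne0$. In particular $x$ is a nonzerodivisor on $\OO$.

\begin{lemma}\label{L:ode}
Let $d>L+p$. There are a power series $\chi(y)$ with $\chi(0)=1$, and a nonconstant form $h\in\CC[x,y]$ with $h(1,0)\ne0$, having the following property. Every form $F\in\CC[x,y]$ of degree $d$ with $F(1,y)\equiv\chi(y)$ modulo $y^{L+1}$ satisfies
\[
F_x=hP,\qquad F_y=x^\delta hQ\qquad\text{in }\OO,
\]
where $\delta=p-q$.
\end{lemma}

\begin{proof}
We work in $\OO_1=\OO/(x-1)$, where $y$ and $z$ are nilpotent. By the implicit function theorem, $g(1,y,z)$ is a unit of $\CC[[y,z]]$ times $z-\zeta(y)$, for some series $\zeta$ with $\zeta(0)=0$. Since $g=-uz^{e-1}$ in $\OO_1$, we get $\zeta(y)-z\in z^{e-1}\OO_1$. As $z^e=0$, it follows that $z^j=\zeta(y)^j$ for all $j\ge2$.

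By Proposition \ref{P:grid}(i), neither $P$ nor $Q$ has a term linear in $z$. So in $\OO_1$ we have $P=\alpha(y)$ and $Q=\beta(y)$, for power series with $\alpha(0)=1$ and $\beta(0)=0$. Let $\chi$ be the power series solution of
\[
(\alpha+y\beta)\chi'=d\beta\chi,\qquad\chi(0)=1,
\]
and put $\theta=d\chi/(\alpha+y\beta)$, so that $\theta(0)=d$. For $F$ as in the statement, Euler's formula gives
\[
F_y=\chi'=\theta\beta,\qquad F_x=d\chi-y\chi'=\theta\alpha\qquad\text{in }\OO_1 .
\]
Let $h$ be a form of degree $d-1-p\ge L$ with $h(1,y)\equiv\theta$ modulo $y^L$. The required identities are homogeneous and hold in $\OO_1$. They hold in $\OO$ because $x$ is a nonzerodivisor.
\end{proof}

\begin{theorem}\label{T:all}
Let $r\ge3$ and let $c_0,\dots,c_\ell$ be nonnegative integers with $c_i=c_{\ell-i}$. For every sufficiently large $d$ such that $\sigma\equiv\ell\pmod 2$, there is a hypersurface $V(f)\subset\PP^r$ of degree $d$, with exactly one singular point, such that $\mm N(f)=0$ and
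\[
H_{N(f)}(t)=t^{(\sigma-\ell)/2}\sum_{i=0}^{\ell}c_it^i .
\]
\end{theorem}

\begin{proof}
Keep the notation fixed before Lemma \ref{L:ode}, and let $J_0=(P,Q,\widetilde g,z^e)$. By Propositions \ref{P:points} and \ref{P:grid}, $N(J_0)$ is killed by all the variables, and its Hilbert function is a translate of $(c_i)$. It suffices to find $f$, with one singular point, such that up to a linear change of coordinates
\begin{equation}\label{E:goal}
J(f)\red J_0+(\text{the variables other than }x,y,z,u).
\end{equation}
Indeed $N(f)$ is then a shift of $N(J_0)$, and the symmetry $n_k=n_{\sigma-k}$ determines the shift.

The parity condition leaves three cases. In each we first choose a binary form $F$ of degree $d$ and a form $G$ of degree $e$.

\medskip
\emph{Case 1: $r$ is odd and $\delta=0$.} Take $G=g$ and $F$ as in Lemma \ref{L:ode}. Since $F(1,0)=1$, adding a general multiple of $y^d$ makes $F$ nonsingular. Removing $h$ gives
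\[
K:=(F_x,F_y,\widetilde G,z^e)=(hP,hQ,\widetilde g,z^e)\red J_0 .
\]

\medskip
\emph{Case 2: $r$ and $d$ are even and $\delta=0$.} Take the same $F$ and $G$. In (\ref{E:Phi}) we have $\rho=1$ and $\Phi=v^d/d$. So $F+\Phi$ is nonsingular, and
\[
K:=\bigl((F+\Phi)_x,\ (F+\Phi)_y,\ v\rho,\ \widetilde G,\ z^e\bigr)\red J_0+(v).
\]

\medskip
\emph{Case 3: $r$ is even, $d$ is odd and $\delta=1$.} In (\ref{E:Phi}), with $x_1=x$, we now have
\[
\rho=v-x,\qquad\Phi=\frac{v^d}{d}-\frac{xv^{d-1}}{d-1}.
\]
Take $G=g(x,y+v,z)$. For $d\ge2L+2$ we can choose $F$ with
\[
F(1,y)\equiv\chi(y)\pmod{y^{L+1}},\qquad F(1,y)\equiv1\pmod{(y+1)^{L+1}} .
\]
Add to $F$ a general multiple of $y^{d-L-1}(x+y)^{L+1}$, which preserves these conditions. By Bertini's theorem the curve $F+\Phi=0$ is then nonsingular away from the lines $y=0$ and $y=-x$. On each of these lines $F+\Phi$ restricts to $x^d+\Phi$. This binary form has no multiple factor, since for $x=1$ it has degree $d$ in $v$ and critical values $1$ and $1-\frac1{d(d-1)}$. So $F+\Phi$ is nonsingular.

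Define $K$ by the same formula as in Case 2. The ideal $(\widetilde G,z^e)$ contains $(y+v)^L$, and $F_y$ is divisible by $(x+y)^L$. Since $x+y=(y+v)+(x-v)$, there is a form $F'$ with
\begin{equation}\label{E:Fprime}
F_y\equiv(x-v)F'\pmod{(\widetilde G,z^e)} .
\end{equation}
At a common zero of $\widetilde G,z,x-v$ we have $v=x=-y$, and there
\[
(F+\Phi)_x=\Bigl(d-\frac1{d-1}\Bigr)x^{d-1}.
\]
So we may remove $x-v$ from the generators $(x-v)F'$ and $v\rho$. This gives
\[
K\red\bigl(F_x,\ F'|_{v=0},\ v,\ \widetilde g,\ z^e\bigr).
\]
By (\ref{E:Fprime}) and Lemma \ref{L:ode} we have $xF'|_{v=0}=xhQ$ in $\OO$, so $F'|_{v=0}=hQ$ in $\OO$. Removing $h$, we get $K\red J_0+(v)$ in this case too.

\medskip
\emph{Adding the remaining variables.} Let $b=\lfloor(r-3)/2\rfloor$. Take new variables $w_j,w_j'$ for $1\le j\le b$, put $e_j=2^je$ and $G_0=G$, and define
\[
G_j=w_j^{e_j}+z^{e_{j-1}}G_{j-1},\qquad
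F^+=F+\sum_{j=1}^b\bigl(w_j^d+w_j(w_j')^{d-1}\bigr).
\]
Note that $\widetilde G_j=w_j^{e_j}+z^{e_{j-1}}\widetilde G_{j-1}$, and that $e_b$ does not depend on $d$. For $d>4e_b$, apply Lemma \ref{L:basic} to $F^+$ and $G_b$ in Case 1, and Lemma \ref{L:one} in Cases 2 and 3. We obtain a form $f$ in $r+1$ variables whose only singular point is $o$. Applying Lemma \ref{L:two} $b$ times, we find
\[
J(f)\red K+(w_1,w_1',\dots,w_b,w_b'),
\]
up to a linear change of $u$. This proves (\ref{E:goal}).
\end{proof}

\begin{remark}\rm
Our constructions make no attempt to keep the singular point mild. For instance, the singularity of the quintic in Example \ref{Ex:quintic} is semi-weighted homogeneous with principal part $x^5+xy^4+z^4$. Its Milnor number is $48$ and its Tjurina number is $45$, so it is not weighted homogeneous. We do not know whether $\ct(X)+\st(X)\ge\sigma$ holds when all singularities of $X$ are weighted homogeneous, nor which Hilbert functions $N(f)$ can have when $X$ is nodal.
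\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem{D13} A. Dimca, \emph{Syzygies of Jacobian ideals and defects of linear systems}, Bull. Math. Soc. Sci. Math. Roumanie 56 (2013); arXiv:1210.1795.

\bibitem{D17} A. Dimca, \emph{Freeness versus maximal global Tjurina number for plane curves}, Math. Proc. Cambridge Philos. Soc. 163 (2017).

\bibitem{DP} A. Dimca, D. Popescu, \emph{Hilbert series and Lefschetz properties of dimension one almost complete intersections}, Comm. Algebra 44 (2016); arXiv:1403.5921.

\bibitem{DSa} A. Dimca, M. Saito, \emph{Koszul complexes and spectra of projective hypersurfaces with isolated singularities}, arXiv:1212.1081.

\bibitem{DSt} A. Dimca, G. Sticlaru, \emph{Koszul complexes and pole order filtrations}, Proc. Edinb. Math. Soc. 58 (2015).

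\bibitem{Ha} R. Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES 29 (1966).

\bibitem{LR} R. Lazarsfeld, P. Rao, \emph{Linkage of general curves of large degree}, in: Algebraic geometry -- open problems (Ravello, 1982), Lecture Notes in Math. 997, Springer, 1983.

\bibitem{Se} E. Sernesi, \emph{The local cohomology of the jacobian ring}, Doc. Math. 19 (2014); arXiv:1306.3736.

\bibitem{St} G. Sticlaru, \emph{Log-concavity of Milnor algebras for projective hypersurfaces}, arXiv:1310.0506.

\bibitem{vSW} D. van Straten, T. Warmt, \emph{Gorenstein-duality for one-dimensional almost complete intersections -- with an application to non-isolated real singularities}, Math. Proc. Cambridge Philos. Soc. 158 (2015); arXiv:1104.3070.

\end{thebibliography}

\end{document}
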